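\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{k_{\textup{adv}}}
\newcommand{\kr}{k_{\textup{rec}}}
\newcommand{\Qa}{Q^\delta_{\textup{adv}}}
\newcommand{\Qr}{Q^\delta_{\textup{rec}}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Pinning by dilute defects via a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Feldman--Kim expansion for the interval of pinned slopes of the Bernoulli free boundary problem with a dilute periodic array of defects. It covers both endpoints, all dimensions $d\ge2$, all rational directions, and defects of any strength. The main step is a comparison principle across a single defect, which allows us to test plane-like solutions directly against a periodic Green's function. No limit of solutions is taken. In the plane the proof uses only explicit barriers and Perron's method. We also show that the advancing capacity of a planar defect is always finite, which answers a question of Feldman and Kim.
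\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A drop on a heterogeneous surface can rest at a whole range of apparent contact angles, because its contact line catches on small defects. Joanny and de Gennes \cite{JdG} argued formally that, when the defects are sparse, this range can be computed from the response of one defect. Feldman and Kim \cite{FK} proved a law of this kind for periodic defects in the Bernoulli model
\begin{equation}\label{e.model}
\begin{cases}
\Delta u=0 & \hbox{in } \{u>0\},\\
|\nabla u|=Q(x) & \hbox{on } \partial\{u>0\},
\end{cases}
\end{equation}
in which $u\ge0$ is the height of the liquid and $Q$ describes the surface. The purpose of this paper is to give a simpler, self-contained proof of their theorem.

\subsection{Statement of main results and ideas}
Let $d\ge2$, and let $q:\R^d\to(-1,\infty)$ be continuous and vanish outside $B_1$. Fix a unit vector $e$, and use orthonormal coordinates $x=(x',x_d)$ with $x_d=x\cdot e$. Solutions are understood in the viscosity sense of Section \ref{s.prelim}. Set
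\[
\Phi(x)=\begin{cases}-\log|x| & d=2,\\ |x|^{2-d} & d\ge3,\end{cases}
\qquad
\gamma_d=\begin{cases}\pi & d=2,\\ \frac12d(d-2)|B_1| & d\ge3,\end{cases}
\]
so that $-\Delta\Phi$ is a point mass of size $2\gamma_d$. We also write $\Phi(r)$ for the value of $\Phi$ on $\partial B_r$.

\subsubsection{The single-site problem}
The problem with one defect is
\begin{equation}\label{e.single}
\Delta U=0 \ \hbox{ in } \{U>0\},\qquad |\nabla U|=1+q(x) \ \hbox{ on } \partial\{U>0\}.
\end{equation}
Its far-field profiles are the functions
\[
f_{s,k}(x):=x_d+s-k\Phi(x),\qquad s,k\in\R.
\]

\begin{definition}\label{d.capacity}
Let $E(x)=1$ if $d=2$, and $E(x)=|x|^{1-d}$ if $d\ge3$. A solution $U$ of \eqref{e.single} in $\R^d$ has \emph{capacity} $k$ if, for some $s$ and $C$,
\begin{equation}\label{e.capacity}
f_{s,k}-CE\le U\le(f_{s,k}+CE)_+\quad\hbox{outside a ball.}
\end{equation}
The supremum of all capacities is $\ka=\ka(e)$, and their infimum is $\kr=\kr(e)$.
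\end{definition}

The solution $(x_d+2)_+$ shows that $\kr\le0\le\ka$. By \cite[Theorem 4.1]{FKext} these numbers are finite, except possibly for $\ka$ when $d=2$. That case is left open in \cite{FK,FKext}, and we settle it with one explicit barrier.

\begin{theorem}[Section \ref{s.finite}]\label{t.finite}
If $d=2$, then $\ka(e)$ is bounded by a constant depending only on $\max q$.
\end{theorem}

\subsubsection{Periodic media}
For small $\delta>0$ consider \eqref{e.model} with
\[
Q(x)=Q_\delta(x):=1+\sum_{z\in\Z^d}q\Big(\frac{x-z}{\delta}\Big).
\]
A number $\alpha>0$ is a \emph{pinned slope} if there is a solution $v$ in $\R^d$ such that, for some $C$,
\begin{equation}\label{e.planelike}
\alpha(x_d-C)_+\le v\le\alpha(x_d+C)_+.
\end{equation}
Let $\Qa(e)$ and $\Qr(e)$ be the supremum and the infimum of the pinned slopes. They are the endpoints of the \emph{pinning interval} of \cite{F}. The main theorem is \cite[Theorem 1.4]{FK}.

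\begin{theorem}[Feldman--Kim; Propositions \ref{p.lower} and \ref{p.upper} below]\label{t.main}
Suppose that $e=\xi/|\xi|$ with $\xi\in\Z^d$ irreducible. Then
\begin{equation}\label{e.main}
\lim_{\delta\to0}\frac{\Qa(e)-1}{\delta^{d-1}}=\frac{\gamma_d}{|\xi|}\,\ka(e),
\qquad
\lim_{\delta\to0}\frac{\Qr(e)-1}{\delta^{d-1}}=\frac{\gamma_d}{|\xi|}\,\kr(e).
\end{equation}
\end{theorem}

We prove \eqref{e.main} in the extended real line, so the proof does not use finiteness of the capacities.

\begin{remark}\label{r.definitions}
Our definitions give the same quantities as those of \cite{FK}. There $U$ is required to be \emph{proper}, meaning that it blows down to $(x_d)_+$, and to satisfy $U=f_{s,k}+O(E)$ in $\{U>0\}$. Both properties follow from \eqref{e.capacity}. Conversely they imply \eqref{e.capacity}: the lower bound extends to $\{U=0\}$ because, for large $|x|$, the function $f_{s,k}-CE$ increases with $x_d$ and is nonpositive on the free boundary. For $d\ge3$ the extrema are taken in \cite{FK} first at fixed $s$ and then over $s$, with the same result; see \cite[Theorem 5.2]{FK}.

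Similarly, for $v\not\equiv0$, condition \eqref{e.planelike} is equivalent to boundedness of $v-\alpha x_d$ in $\{v>0\}$. Indeed, boundedness confines the free boundary to a slab, and a bounded nonnegative subharmonic function supported in a slab vanishes.
\end{remark}

The idea of the proof is that a defect cannot hold a solution below a profile whose coefficient exceeds $\ka$. More precisely, let $k>\ka$, and let $u$ be a supersolution of \eqref{e.single} which is pinned on the defect. Proposition \ref{p.comparison} states that
\begin{equation}\label{e.idea}
u\ge f_{s,k}\ \hbox{ on }\partial B_R
\quad\Longrightarrow\quad
u\ge f_{s,k}-CR^{2-d}\ \hbox{ in } B_R\setminus B_C.
\end{equation}
Now let $G$ be the Green's function with poles on $\Z^d\cap\{x_d=0\}$. Away from the poles, $W=x_d-\delta^{d-1}kG$ solves \eqref{e.model} to first order, and its slope at infinity is $1+\gamma_d|\xi|^{-1}k\delta^{d-1}$. Perturb $W$ into a strict subsolution. If a periodic supersolution $u$ had a larger slope, then $u-W$ would attain a minimum on the complement of small balls around the poles. Strictness excludes an interior minimum, and \eqref{e.idea} excludes a minimum on the spheres. This bounds $\Qa$ from above. The opposite bound comes from patching $W$ to a single-site solution.

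\subsection{Comparison with previous literature}
The only earlier proof of Theorem \ref{t.main} that we know is the one in \cite{FK}, which relies on the companion paper \cite{FKext}. We use the numbering of the revised version of \cite{FK}.

\subsubsection*{What is no longer needed}
The harder half of the theorem is the upper bound on the size of the pinning interval. In \cite{FK} it is obtained by determining the asymptotic shape of the plane-like solutions. This takes two-sided flatness estimates, a free boundary Harnack inequality, compactness, and uniqueness for a singular cell problem. Those steps rest on relaxed subsolutions, removable singularity theorems and a strong maximum principle with a defect. They also use limits of finite-radius pinning thresholds for $d=2$, and laminations by extremal solutions for $d\ge3$.

We need only the one-sided estimate \eqref{e.idea}, and none of these tools. Beyond classical facts about harmonic functions, the proof quotes one result, the regularity of flat free boundaries (Theorem \ref{t.flat}). It is used once, and only when $d\ge3$. The longer route does give more information: we do not recover the description in \cite{FK} of the family of single-site solutions, or the convergence of the corrector.

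\subsubsection*{Ideas taken from earlier work}
The lower bound follows the patching construction of \cite[Section 8]{FK}. The normalization in Lemma \ref{l.normalize} is that of \cite[Lemma 9.3]{FK}, and Lemma \ref{l.bounded} has precursors in \cite[Lemma 4.9 and Proposition 9.9]{FK}. Extending a pinned solution to a global barrier is the idea of \cite[Propositions 4.10 and 4.11]{FK}. There the strong maximum principle with a defect supplies the ordering on the inner patching sphere. We put that sphere inside the positivity set of the barrier, where a Lipschitz bound and an elementary growth estimate suffice.

Lemma \ref{l.far} is a special case of the far-field expansion in \cite{FKext}. We reprove it, again with the hodograph transform of \cite{KN}, but in divergence form. Barriers related to those of Lemma \ref{l.barriers} appear in \cite[Section 3]{FKext}. The upper bound is an instance of the perturbed test function method of Evans \cite{Evans}; see \cite{CL} for viscosity methods in perforated domains. The use of a conformal map in Section \ref{s.finite} comes from classical free streamline theory.

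\subsection{Open questions}
We obtain no rate in \eqref{e.main}, since we do not track the constant in \eqref{e.idea} as $k\downarrow\ka$. Irrational directions and random defects, both raised in \cite{FK}, are not treated here. Since \eqref{e.idea} involves no periodicity, it may be useful in those settings.

\section{Setting and viscosity solution theory}\label{s.prelim}

The material in this section is standard; see \cite{CS,Ishii}. We include short proofs of the versions we use. The coefficient $Q$ is continuous, positive and bounded.

\subsection{Solution notions and patching}
Write $\Omega(u):=\overline{\{u>0\}}$. Our notion of solution is the one in \cite{FK}.

\begin{definition}\label{d.viscosity}
Let $u\ge0$ be continuous in an open set.
\begin{enumerate}
\item $u$ is a \emph{supersolution} of \eqref{e.model} if, whenever a smooth $\varphi$ touches $u$ from below at $x$ and $\Delta\varphi(x)>0$, we have $u(x)=0$ and $|\nabla\varphi(x)|\le Q(x)$.
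\item $u$ is a \emph{subsolution} if, whenever a smooth $\varphi$ touches $u|_{\Omega(u)}$ from above at $x\in\Omega(u)$ and $\Delta\varphi(x)<0$, we have $u(x)=0$ and $|\nabla\varphi(x)|\ge Q(x)$.
\end{enumerate}
Touching is local. A \emph{solution} has both properties.
\end{definition}

Supersolutions are superharmonic where they are positive, and subsolutions are subharmonic everywhere. If $P$ is smooth, $\Delta P\le0$, and $|\nabla P|\le Q$ on $\{P=0\}$, then $P_+$ is a supersolution. With both inequalities reversed, $P_+$ is a subsolution.

Upper bounds are naturally imposed only on $\Omega(u)$. We write
\[
u\preceq f\ \hbox{ on } X\quad\hbox{if}\quad u\le f\ \hbox{ on } X\cap\Omega(u),
\]
and $u\prec f$ if the inequality is strict. For open $X$ and continuous $f$, the relation $u\preceq f$ is the same as $u\le f_+$. If $u,v\ge0$ are continuous and $u\prec v$ on $X$, then $u\le v$ in a neighborhood of $X$.

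\begin{lemma}\label{l.envelope}
An infimum of supersolutions is a supersolution, and a supremum of subsolutions is a subsolution, provided that it is finite and continuous.
\end{lemma}

\begin{proof}
Let $u$ be the supremum, and let $\varphi,x$ be as in Definition \ref{d.viscosity}(ii). After adding $|\cdot-x|^4$ to $\varphi$, the contact is strict in a closed ball $B$ around $x$. Choose $y_n\to x$ and members $v_n$ of the family with $0<v_n(y_n)\to u(x)$. Let $x_n$ maximize $v_n-\varphi$ on $\Omega(v_n)\cap B$. Then
\[
o(1)\le(v_n-\varphi)(x_n)\le(u-\varphi)(x_n)\le0,
\]
so $x_n\to x$ and $v_n(x_n)\to u(x)$. For large $n$ we have $v_n(x_n)=0$ and $|\nabla\varphi(x_n)|\ge Q(x_n)$, and we let $n\to\infty$. For an infimum, choose $v_n(x)\to u(x)$ and minimize over $B$.
\end{proof}

We will often \emph{patch} two supersolutions. Let $B'\Subset B$ be balls. Let $u$ be a supersolution near $\overline B$, and let $v\ge0$ be a supersolution outside $\overline{B'}$ which is continuous near $\partial B'$. Suppose that
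\begin{equation}\label{e.patch}
u\prec v\ \hbox{ on }\partial B'\quad\hbox{and}\quad v\prec u\ \hbox{ on }\partial B.
\end{equation}
Then the function equal to $u$ in $B'$, to $\min\{u,v\}$ in $B\setminus B'$, and to $v$ outside $B$ is a supersolution. Indeed it equals $u$ near $\partial B'$ and $v$ near $\partial B$. Subsolutions are patched by the maximum, with $u$ and $v$ interchanged in \eqref{e.patch}.

\subsection{Lipschitz estimate and Perron's method}

\begin{lemma}\label{l.lipschitz}
Let $u$ be a supersolution near $\overline{B_r(x)}$ which is harmonic in $\{u>0\}$. If $u(x)>0$, then $|\nabla u(x)|\le C_d(\sup Q+u(x)/r)$. In particular, solutions in $\R^d$ are Lipschitz with constant $C_d\sup Q$.
\end{lemma}

\begin{proof}
Let $\ell=\min\{r,\operatorname{dist}(x,\{u=0\})\}$. Since $u$ is positive and harmonic in $B_\ell(x)$, we have $|\nabla u(x)|\le Cu(x)/\ell$. Suppose that $\ell<r$. By Harnack's inequality and the maximum principle, for a dimensional $c>0$ the strictly subharmonic function $y\mapsto cu(x)(\ell^d|y-x|^{-d}-1)$ lies below $u$ outside $B_{\ell/2}(x)$. It touches $u$ at a zero on $\partial B_\ell(x)$. Hence $u(x)/\ell\le C\sup Q$.
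\end{proof}

From now on $M:=C_d\max(1+q)$.

\begin{lemma}\label{l.perron}
Let $\underline w\le\overline w$ be a subsolution and a supersolution of \eqref{e.model} in $\R^d$. Then there is a solution $U$ with $\underline w\le U\le\overline w$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of supersolutions between $\underline w$ and $\overline w$, and let $U=\inf\mathcal S$. Given $v\in\mathcal S$ and a ball $B$, let $v_B$ be obtained from $v$ by harmonic replacement in $D=B\cap\{v>0\}$. Then $\underline w\le v_B\le v$. The function $v_B$ is continuous, since points of $\partial D\cap\partial B$ are regular and $v$ vanishes on the rest of $\partial D$. A test function with positive Laplacian can touch $v_B$ from below only outside $D$, where it also touches $v$. Thus $v_B\in\mathcal S$. By Lemma \ref{l.lipschitz} the functions $v_B$ are equi-Lipschitz on compact subsets of $B$. So $U$ is continuous, and it is a supersolution by Lemma \ref{l.envelope}.

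Suppose that $U$ is not a subsolution. Then some $\varphi$ touches $U|_{\Omega(U)}$ strictly from above at a point $x$, with $\Delta\varphi(x)<0$ and with either $\varphi(x)>0$ or $|\nabla\varphi(x)|<Q(x)$. Since $\underline w\le U$ is a subsolution, either $\underline w(x)<\varphi(x)$ or $\underline w$ vanishes near $x$. Choose a small ball $B$ around $x$, and then a small $\ep>0$. The function $v=(\varphi-\ep)_+$ is a supersolution in $B$ lying above $\underline w$, and $U\prec v$ on $\partial B$. Replacing $U$ by $\min\{U,v\}$ in $B$ gives a member of $\mathcal S$. It is smaller than $U$ at points of $\{U>0\}$ near $x$, a contradiction.
\end{proof}

\subsection{Flat solutions}
The next theorem is due to Caffarelli; see \cite{CS}. The form below follows by iterating De Silva's improvement of flatness \cite[Theorem 1.1 and Lemma 4.1]{DS}, and is also recorded in \cite[Theorem 2.2]{FKext}.

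\begin{theorem}\label{t.flat}
There are $\ep_0,C>0$, depending only on $d$, with the following property. Let $u$ solve \eqref{e.model} in $B_1$ with $Q\equiv1$, and let $(x_d-\ep)_+\le u\le(x_d+\ep)_+$ with $\ep\le\ep_0$. Then in $B_{1/2}$ the free boundary is a $C^1$ graph over $x'$, the function $u$ is $C^1$ on $\Omega(u)$, and $|\nabla u-e_d|\le C\ep$ on $\Omega(u)$.
\end{theorem}

\section{Comparison across a single site}\label{s.single}

In this section sub- and supersolutions are those of \eqref{e.single}.

\begin{definition}\label{d.pinned}
Let $u$ be $M$-Lipschitz in $B_{2R}$. It is a \emph{pinned supersolution} if it is a supersolution and there is $x^0\in\overline{B_1}$ with $u(x^0)=0$ and $u\ge x_d-x_d^0$. It is a \emph{pinned subsolution} if it is a subsolution and there is $x^0\in\overline{B_1}\cap\Omega(u)$ with $u\preceq x_d-x_d^0$.
\end{definition}

\begin{proposition}\label{p.comparison}
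For each real $k\notin[\kr,\ka]$ there is $C$ such that the following holds for all $R\ge C$ and $s\in\R$.
\begin{enumerate}
\item Let $k>\ka$, and let $u$ be a pinned supersolution in $B_{2R}$ with $u\ge f_{s,k}$ on $\partial B_R$. Then $s\le C$, and $u\ge f_{s,k}-CR^{2-d}$ in $B_R\setminus B_C$.
\item Let $k<\kr$, and let $u$ be a pinned subsolution in $B_{2R}$ with $u\preceq f_{s,k}$ on $\partial B_R$. Then $s\ge-C$, and $u\preceq f_{s,k}+CR^{2-d}$ in $B_R\setminus B_C$.
\end{enumerate}
\end{proposition}

After two preliminary lemmas we prove the comparison under an assumed bound on $s$. We then show that pinning forces this bound.

\subsection{Exterior barriers}
The profiles $f_{s,k}$ satisfy the free boundary condition only up to quadratic errors. A lower order term absorbs them. Put
\[
h(y):=\Phi(1)-\Phi(y),\qquad \psi(y):=\tfrac15(4|y|+y_d)|y|^{\frac12-d}.
\]
For $|y|\ge1$ we have $h\ge0$ and $0<\psi\le|y|^{\frac32-d}\le1$. Given $\rho>0$, define
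\[
P^\pm_a(x):=x_d+a\,h(x/\rho)\mp\psi(x/\rho).
\]

\begin{lemma}\label{l.barriers}
For each $A\ge4$ there is $\rho=\rho(A)\ge2$ such that the following holds whenever $|a|\le2A$.
\begin{enumerate}
\item If $|b|\le A$, then $(P^+_a+b)_+$ is a supersolution and $(P^-_a+b)_+$ is a subsolution in $\{|x|>\rho\}$.
\item Let $R>\rho$ and $b\le0$, and let $u\ge x_d-A$ be a supersolution in $B_{2R}$. If $u\ge P^-_a+b$ on $\partial B_\rho\cup\partial B_R$, then the same holds in $B_R\setminus B_\rho$.
\item Let $R>\rho$ and $b\ge0$, and let $u\preceq x_d+A$ be a subsolution in $B_{2R}$. If $u\preceq P^+_a+b$ on $\partial B_\rho\cup\partial B_R$, then the same holds in $B_R\setminus B_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=x/\rho$, with $|y|\ge1$. We compute
\[
\Delta\psi=\frac15\Big(2d-3-\frac{2d-1}{4}\,\frac{y_d}{|y|}\Big)|y|^{-\frac12-d}>0,
\]
so $\Delta P_a^+<0<\Delta P^-_a$. We claim that, for $\rho$ large,
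\begin{equation}\label{e.gradient}
|\nabla P^+_a|<1<|\nabla P^-_a|\quad\hbox{wherever}\quad|x_d|\le2A(1+h(y)).
\end{equation}
The function $g=ah\mp\psi$ satisfies
\[
\partial_dg=\mp\tfrac15|y|^{\frac12-d}+O(A|y_d||y|^{-d}),\qquad |\nabla g|^2=O(A^2|y|^{-d}),
\]
with dimensional constants. In the region in \eqref{e.gradient} we have $|y_d|\le CA\rho^{-1}|y|^{1/2}$, and therefore
\[
|\nabla P^\pm_a|^2=1+2\rho^{-1}\partial_dg+\rho^{-2}|\nabla g|^2
=1+\rho^{-1}|y|^{\frac12-d}\big(\mp\tfrac25+O(A^2/\rho)\big).
\]
This proves \eqref{e.gradient}. For $|b|\le A$ the zeros of $P_a^\pm+b$ lie in that region, which gives (i).

If (ii) fails, then $u-P_a^-$ has a minimum $b'<b\le0$ at an interior point $x$ of the annulus. By Definition \ref{d.viscosity}, $u(x)=0$ and $|\nabla P_a^-(x)|\le1$. From $u(x)=0$ we get $x_d\le A$, and also $x_d=-b'-ah-\psi\ge-2Ah-1$. This contradicts \eqref{e.gradient}.

If (iii) fails, then $u-P_a^+$ has an interior maximum $b'>0$ relative to $\Omega(u)$. At that point $u=0$, $|\nabla P^+_a|\ge1$ and $-A\le x_d\le2Ah+1$, which again contradicts \eqref{e.gradient}.
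\end{proof}

We extend these barriers over the defect by planes. For $|x|\ge\rho$ let
\begin{equation}\label{e.V}
V_a^-:=\max\{x_d-A+2,\,P_a^--A\}_+,\qquad V_a^+:=\min\{x_d+A-2,\,P_a^++A\}_+,
\end{equation}
and in $B_\rho$ let $V_a^\pm:=(x_d\pm(A-2))_+$. Since $|P^\pm_a-x_d|\le1$ on $\partial B_\rho$, the two formulas agree near this sphere. The free boundaries miss $\overline{B_1}$. Hence $V_a^-$ is a subsolution and $V_a^+$ is a supersolution in all of $\R^d$.

\subsection{The far field in higher dimensions}

\begin{lemma}\label{l.far}
Let $d\ge3$, $K\ge1$ and $|\sigma|\le K$. Let $U$ be a solution in $\R^d$ with
\[
x_d+\sigma-K\Phi\le U\preceq x_d+\sigma+K\Phi\quad\hbox{for }|x|\ge K.
\]
Then $U$ has a capacity $k$, and there is $C=C(d,K)$ such that
\[
f_{\sigma,k}-C|x|^{1-d}\le U\preceq f_{\sigma,k}+C|x|^{1-d}\quad\hbox{for }|x|\ge C.
\]
\end{lemma}

\begin{proof}
Constants depend only on $d$ and $K$, and we will find $|k|\le C$. A translation by $\sigma e_d$ changes $\Phi$ by $O(|x|^{1-d})$, so we may assume that $\sigma=0$. First,
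\begin{equation}\label{e.gradient-decay}
|\nabla U-e_d|\le C|x|^{1-d}\quad\hbox{on }\Omega(U)\setminus B_C.
\end{equation}
If $x_d\ge|x|/8$, this is the interior estimate for the harmonic function $U-x_d$. Otherwise it is Theorem \ref{t.flat}, rescaled to the ball of radius $|x|/2$ around $(x',0)$.

It follows that, outside bounded sets, $y=(x',U(x))$ is a $C^1$ change of variables from $\Omega(U)$ onto $\{y_d\ge0\}$. With $U_i=\partial_{x_i}U$, we have $\partial_{y_i}=\partial_{x_i}-(U_i/U_d)\partial_{x_d}$ for $i<d$, and $\partial_{y_d}=U_d^{-1}\partial_{x_d}$. Regard
\[
v:=U-x_d\quad\hbox{and}\quad J:=\big(U_1,\dots,U_{d-1},\tfrac12(|\nabla U|^2-1)\big)
\]
as functions of $y$. Then
\[
\operatorname{div}_yJ=\sum_{i<d}\Big(U_{ii}-\frac{U_iU_{id}}{U_d}\Big)+\sum_{i\le d}\frac{U_iU_{id}}{U_d}=\Delta U=0,
\]
and the free boundary condition says that $J_d=0$ on $\{y_d=0\}$. Moreover
\[
\nabla_yv=\frac{\nabla U-e_d}{U_d},\qquad J=\nabla U-e_d+\tfrac12|\nabla U-e_d|^2e_d,
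\]
so \eqref{e.gradient-decay} gives $|\nabla_yv-J|\le C|y|^{2-2d}$.

Reflect $v,J_1,\dots,J_{d-1}$ evenly and $J_d$ oddly across $\{y_d=0\}$. Then $J$ is divergence free, in the sense of distributions, outside a ball $B_C$. Let $\chi$ be a smooth cutoff which vanishes near that ball and equals $1$ outside $B_{2C}$. In $\R^d$ we have
\[
\Delta(\chi v)=g+\operatorname{div}F,\qquad g:=\nabla\chi\cdot J,\quad F:=\nabla(\chi v)-\chi J.
\]
Here $g$ is bounded and supported in $\overline{B_{2C}}$, and $|F|\le C(1+|y|)^{2-2d}$. Since $d\ge3$, the field $F$ is integrable. Splitting the convolution at distance $|y|/2$ from $y$, we obtain, for $|y|\ge1$,
\[
|\nabla\Phi*F|(y)\le C|y|^{1-d}\|F\|_{L^1}+C|y|^{3-2d}\le C|y|^{1-d}.
\]
Since $v\to0$ at infinity, Liouville's theorem gives $-2\gamma_d\chi v=\Phi*g+\nabla\Phi*F$. Thus
\[
v=-k\Phi(y)+O(|y|^{1-d}),\qquad k:=\frac1{2\gamma_d}\int g.
\]
As $|y-x|=|v|\le C$, this is the desired estimate on $\Omega(U)$. The lower bound extends below the free boundary, because $f_{\sigma,k}-C|x|^{1-d}$ increases with $x_d$ for large $|x|$.
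\end{proof}

\subsection{Comparison at bounded height}

\begin{lemma}\label{l.bounded}
For each $S\ge1$ and real $k\notin[\kr,\ka]$ there is $C$ such that the following holds for $R\ge C$.
\begin{enumerate}
\item Let $k>\ka$ and $s\le S$, and let $u\ge x_d-S$ be a supersolution in $B_{2R}$. If $u\ge f_{s,k}$ on $\partial B_R$, then $u\ge f_{s,k}-CR^{2-d}$ in $B_R\setminus B_C$.
\item Let $k<\kr$ and $s\ge-S$, and let $u\preceq x_d+S$ be a subsolution in $B_{2R}$. If $u\preceq f_{s,k}$ on $\partial B_R$, then $u\preceq f_{s,k}+CR^{2-d}$ in $B_R\setminus B_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A=S+|k|+3$ and $\rho=\rho(A)$. Note that $k>0$ in (i) and $k<0$ in (ii).

\emph{The case $d=2$.} For (i), let $b=s-2S-1<0$. Then $P_k^-+b\le x_2-S$ on $\partial B_\rho$, and $P_k^-+b\le f_{s,k}$ on $\partial B_R$. Lemma \ref{l.barriers}(ii) gives
\[
u\ge P^-_k+b\ge f_{s,k}-k\log\rho-2S-1\quad\hbox{in }B_R\setminus B_\rho.
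\]
For (ii), apply Lemma \ref{l.barriers}(iii) in the same way to $P_k^++s+2S+1$.

\emph{The case $d\ge3$.} We may assume that $|s|\le S$, since otherwise the conclusion follows from the assumed planar bound on $u$. For $|\sigma|\le S+1$ put $\underline V=V^-_{\sigma+A}$, $\overline V=V^+_{\sigma-A}$ and $K=2A\rho^{d-2}$. We have
\[
P^\pm_{\sigma\mp A}\pm A=x_d+\sigma\pm\big[(A\mp\sigma)\Phi-\psi\big](x/\rho),
\]
and for $|x|\ge\rho$ the bracket lies between $0$ and $K\Phi(x)$. Hence $\underline V\le(x_d+\sigma)_+\le\overline V$ in $\R^d$, and
\begin{equation}\label{e.V-bounds}
x_d+\sigma-K\Phi\le\underline V,\qquad\overline V\preceq x_d+\sigma+K\Phi\qquad\hbox{for }|x|>\rho.
\end{equation}

For (i), choose $\sigma=s-(K+|k|+1)R^{2-d}$, which is allowed for large $R$. Then $\overline V\prec u$ on $\partial B_R$. So the function $w$ equal to $\min\{u,\overline V\}$ in $B_R$ and to $\overline V$ outside is a supersolution in $\R^d$. Next, $P^-_{\sigma+A}-A\le u$ on $\partial B_\rho\cup\partial B_R$, and $x_d-A+2\le u$. By Lemma \ref{l.barriers}(ii), $\underline V\le u$ in $B_R$, and so $\underline V\le w$.

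Lemma \ref{l.perron} provides a solution $U$ with $\underline V\le U\le w\le\overline V$. By \eqref{e.V-bounds} and Lemma \ref{l.far}, it has a capacity, which is at most $\ka$ by definition. Therefore
\[
u\ge U\ge x_d+\sigma-\ka\Phi-C|x|^{1-d}\quad\hbox{in }B_R\setminus B_C.
\]
The right side is at least $f_{\sigma,k}$ once $|x|\ge C/(k-\ka)$. This proves (i).

For (ii), choose $\sigma=s+(K+|k|+1)R^{2-d}$, so that $u\prec\underline V$ on $\partial B_R$. The function $w$ equal to $\max\{u,\underline V\}$ in $B_R$ and to $\underline V$ outside is a subsolution. Lemma \ref{l.barriers}(iii) gives $w\le\overline V$. A solution $U$ between $w$ and $\overline V$ has capacity at least $\kr$. Hence $u\le U\preceq x_d+\sigma-\kr\Phi+C|x|^{1-d}$ in $B_R\setminus B_C$, and we conclude as before.
\end{proof}

It follows that barriers obey the same capacity bounds as solutions. Say that $w\in C(\R^d)$, $w\ge0$, has \emph{coefficient} $k$ if $f_{s,k}-\omega\le w\preceq f_{s,k}+\omega$ outside a ball for some $s$, where $\omega=O(1)$ if $d=2$ and $\omega=o(\Phi)$ if $d\ge3$.

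\begin{lemma}\label{l.coefficient}
If a supersolution in $\R^d$ has coefficient $k$, then $k\le\ka$. If a subsolution in $\R^d$ has coefficient $k$, then $k\ge\kr$.
\end{lemma}

\begin{proof}
Suppose that $w$ is a supersolution with coefficient $k>\ka\ge0$.

If $d=2$, then $w\ge x_2+k\log(1+|x|)-C$ in $\R^2$. On the other hand, \eqref{e.V} gives
\[
V_k^-\preceq x_2+k\log(1+|x|)-A+2.
\]
So $V_k^-\le w$ for large $A$. The solution between them given by Lemma \ref{l.perron} has capacity $k$, a contradiction.

If $d\ge3$, fix $k'\in(\ka,k)$ and $S\ge\max\{1,s\}$ with $w\ge x_d-S$. For $s'<s$ we have $w\ge f_{s',k'}$ on all large spheres $\partial B_R$. Apply Lemma \ref{l.bounded}(i), let $R\to\infty$, and then let $s'\uparrow s$. We get $w\ge f_{s,k'}$ outside a ball. This is false far out on the positive $x_d$-axis.

Now let $w$ be a subsolution with coefficient $k<\kr$. If $d=2$, then $V_k^+\ge x_2+k\log(1+|x|)+A-2$, so $w\le V_k^+$ for large $A$, and Lemma \ref{l.perron} gives a solution with capacity $k$. If $d\ge3$, Lemma \ref{l.bounded}(ii) gives $w\preceq f_{s,k'}$ outside a ball for $k'\in(k,\kr)$. Both conclusions are impossible.
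\end{proof}

\subsection{Proof of Proposition \ref{p.comparison}}
A pinned supersolution satisfies $u\ge x_d-1$, and a pinned subsolution satisfies $u\preceq x_d+1$. By Lemma \ref{l.bounded}, it remains only to bound $s$. We show that, if the bound fails, $u$ extends to a global barrier which Lemma \ref{l.coefficient} forbids.

\emph{Part} (i). Let $t=3M+3+kd$ and $c=\max\{1,d-2\}$. At a zero of $f_{t,k}$ with $|x|\ge1$ we have $x_d=k\Phi-t\le k-t$, and so
\[
|\nabla f_{t,k}|^2=1+kc|x|^{-d}\big(2x_d+kc|x|^{2-d}\big)<1.
\]
Thus $v=(f_{t,k})_+$ is a supersolution outside $\overline{B_1}$. Since $u(x^0)=0$, on $\partial B_2$ we have $u\le3M<t-2-k\le v$. If $s>t$, then $v\prec u$ on $\partial B_R$. Patching $u$ and $v$ across $B_R\setminus B_2$ then gives a supersolution in $\R^d$ with coefficient $k>\ka$. Hence $s\le t$.

\emph{Part} (ii). We first find a point where $u$ is large. For $0<T\le R-1$ let $N>0$ be the maximum of $u$ on $\overline{B_T(x^0)}$, attained at $p$. With $\ell=x_d-x_d^0$, the function
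\[
\varphi=NT^{-2}\big(|x-x^0|^2+(d+1)\ell(T-\ell)\big)
\]
is strictly superharmonic. It lies above $u$ on the boundary of the half-ball $B_T(x^0)\cap\{\ell>0\}$, and hence inside. Since $x^0\in\Omega(u)\subset\{\ell\ge0\}$, it touches $u|_{\Omega(u)}$ from above at $x^0$. Therefore
\[
(d+1)N/T=|\nabla\varphi(x^0)|\ge\min(1+q)>0.
\]

Let $\rho=\rho(|k|+4)$. By the last inequality we can fix $T$, depending only on $d$, $q$ and $k$, so that $u(p)\ge(M+1)\rho+4$. Then $u\ge\rho+4$ on $\overline{B_\rho(p)}$, and $p_d\ge u(p)-1\ge\rho+3$. We take $R\ge2(T+1+\rho)$.

Let $P(x)=P_k^-(x-p)$. Since $k<0$, we have $P\le x_d-p_d+1$ outside $B_\rho(p)$. In particular $P_+$ vanishes near $\overline{B_1}$, so by Lemma \ref{l.barriers}(i) it is a subsolution outside $\overline{B_\rho(p)}$. Also $P_+\le\rho+1<u$ on $\partial B_\rho(p)$. Finally, since $|p|\le T+1\le R/2$,
\[
P\ge f_{-t,k}\ \hbox{ on }\partial B_R,\qquad t:=T+1+2|k|.
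\]
If $s<-t$, then $u\prec P_+$ on $\partial B_R$. Patching $u$ and $P_+$ across $B_R\setminus B_\rho(p)$ then gives a subsolution in $\R^d$ with coefficient $k\rho^{d-2}\le k<\kr$. Hence $s\ge-t$. \qed

\section{Pinned slopes in a periodic medium}\label{s.periodic}

In Sections \ref{s.periodic}--\ref{s.upper} we take $Q=Q_\delta$ and $e=\xi/|\xi|$, and we abbreviate
\[
\eta:=\delta^{d-1},\qquad\theta:=\gamma_d/|\xi|.
\]
Constants may depend on $d$, $q$ and $\xi$.

\subsection{The lattice}
Since $\xi$ is irreducible, the heights $z\cdot e$ of the lattice points are the integer multiples of $1/|\xi|$. Consequently $\cZ:=\Z^d\cap\{x_d=0\}$ has a fundamental cell of area $|\xi|$. For small $\delta$, the planes $\{x_d=t\}$ with $t\in(\Z+\frac12)/|\xi|$ miss all the defects. For such $t$, the function $\alpha(x_d-t)_+$ is a subsolution if $\alpha\ge1$, and a supersolution if $\alpha\le1$. In particular $1$ is a pinned slope. Taking $|t|$ large and using Lemma \ref{l.perron}, we also obtain the following.

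\begin{lemma}\label{l.pinned-slope}
If \eqref{e.planelike} holds for a supersolution with $\alpha\ge1$, or for a subsolution with $0<\alpha\le1$, then $\alpha$ is a pinned slope.
\end{lemma}

\subsection{Outer barriers}
Let $\cZ^*\subset\R^{d-1}$ be the dual lattice of $\cZ$. Define the $\cZ$-periodic distribution
\[
G(x):=-\theta|x_d|+\theta\sum_{m\in\cZ^*\setminus\{0\}}\frac{\exp(-2\pi|m||x_d|)}{2\pi|m|}\,\exp(2\pi i\,m\cdot x').
\]
Applying $-\Delta$ gives $2\theta\sum_{m\in\cZ^*}\exp(2\pi i\,m\cdot x')$ times surface measure on $\{x_d=0\}$. By Poisson summation this is a point mass of size $2\theta|\xi|=2\gamma_d$ at each point of $\cZ$. So $G$ is harmonic off $\cZ$, and $G-\Phi$ is harmonic in $B_1$. Also $G$ is even in $x_d$, and $G+\theta|x_d|$ is bounded for $|x_d|\ge1$.

Given $k\in\R$ and $\ep>0$, set
\begin{equation}\label{e.W}
W^\pm:=x_d-\eta\big(kG\pm\ep\zeta(x_d)\big),\qquad\zeta(t):=\log(1+\exp t).
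\end{equation}
The properties of $G$ give
\begin{align}
W^\pm&=\big(1+(\theta k\mp\ep)\eta\big)x_d+O(1)&&\hbox{as }x_d\to+\infty,\label{e.W-slope}\\
|W^\pm-x_d+\eta k\Phi|&\le C\eta&&\hbox{in }B_{1/2}\setminus\{0\},\label{e.W-pole}
\end{align}
with $C=C(k,\ep)$. Let $D_r:=\{x:\operatorname{dist}(x,\cZ)\ge r\}$.

\begin{lemma}\label{l.outer}
Fix $k\in\R$, $\ep>0$ and $0<r<\frac14$. There is $\tau>0$ such that, for all small $\delta$, the following holds in $D_r$.
\begin{enumerate}
\item $\Delta W^+<0<\Delta W^-$.
\item Where $|x_d|\le\tau$, we have $Q_\delta=1$ and $|\nabla W^+|<1<|\nabla W^-|$.
\item Where $|x_d|\ge\tau$, we have $W^\pm/x_d\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\zeta''>0$. We have $\zeta'(0)=\frac12$, and $\partial_dG=0$ on $D_r\cap\{x_d=0\}$. By periodicity we can choose $0<\tau<1/(2|\xi|)$ so that $\ep\zeta'-|k\partial_dG|\ge\ep/4$ in $D_r\cap\{|x_d|\le\tau\}$. For small $\delta$ this set misses the defects, and on it
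\[
|\nabla W^\pm|^2=1-2\eta(k\partial_dG\pm\ep\zeta')+O(\eta^2).
\]
This gives (ii). Part (iii) follows from $|W^\pm-x_d|\le C(k,\ep,r)\eta(1+|x_d|)$ in $D_r$.
\end{proof}

\section{Asymptotic lower bound}\label{s.lower}

\begin{proposition}\label{p.lower}
We have
\[
\liminf_{\delta\to0}\frac{\Qa-1}{\eta}\ge\theta\ka\quad\hbox{and}\quad\limsup_{\delta\to0}\frac{\Qr-1}{\eta}\le\theta\kr.
\]
\end{proposition}

\begin{proof}
Let $U$ be a single-site solution with capacity $k_0$, and let $s$ be as in \eqref{e.capacity}. The function $U_\delta(x)=\delta U(x/\delta)$ solves \eqref{e.model} in $B_{1/2}$. Put
\[
f:=x_d+s_\delta-\eta k_0\Phi,\qquad s_\delta:=\begin{cases}k_0\delta\log(1/\delta)&d=2,\\ \delta s&d\ge3.\end{cases}
\]
By \eqref{e.capacity} there is $C_0$ such that, for each fixed $r\in(0,\frac14)$ and all small $\delta$,
\begin{equation}\label{e.inner}
f-C_0\eta\le U_\delta\preceq f+C_0\eta\quad\hbox{for }r\le|x|\le\tfrac14.
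\end{equation}

Since $1$ is a pinned slope, the first inequality of the proposition is trivial if $\ka=0$. So let $k_0>0$, and fix $0<k<k_0$ and $0<\ep<\theta k$. Let $W=W^++s_\delta-b\eta$. By \eqref{e.W-pole},
\[
W-f=\eta\big[(k_0-k)\Phi-b+O(1)\big]\quad\hbox{in }B_{1/2}\setminus\{0\},
\]
where the $O(1)$ is uniform in $b$ and $\delta$. Fix $b$ so large that the bracket is less than $-C_0$ on $\partial B_{1/4}$. Then fix $r$ so small that it exceeds $C_0$ on $\partial B_r$. By \eqref{e.inner}, for small $\delta$,
\[
U_\delta\prec W_+\ \hbox{ on }\partial B_r,\qquad W_+\prec U_\delta\ \hbox{ on }\partial B_{1/4}.
\]
For small $\delta$ we also have $|s_\delta-b\eta|<\tau/2$. By Lemma \ref{l.outer}, the zeros of $W$ in $D_r$ then lie in $\{|x_d|<\tau\}$, and $W_+$ is a supersolution in the interior of $D_r$.

For every $z\in\cZ$, patch $U_\delta(\cdot-z)$ to $W_+$ across $B_{1/4}(z)\setminus B_r(z)$. The result is a periodic supersolution in $\R^d$. By \eqref{e.W-slope} and Lemma \ref{l.outer}(iii), it satisfies \eqref{e.planelike} with $\alpha=1+(\theta k-\ep)\eta>1$. Lemma \ref{l.pinned-slope} gives $\Qa\ge\alpha$. Let $\delta\to0$, then $\ep\to0$ and $k\uparrow k_0$, and take the supremum over $U$.

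For the second inequality take $k_0<k<0$, $0<\ep<\theta|k|$, and $W=W^-+s_\delta+b\eta$. With $b$ large and then $r$ small, we get $U_\delta\prec W_+$ on $\partial B_{1/4}$ and $W_+\prec U_\delta$ on $\partial B_r$. Patching by the maximum gives a subsolution with slope $1+(\theta k+\ep)\eta<1$, and Lemma \ref{l.pinned-slope} applies again.
\end{proof}

\section{Asymptotic upper bound}\label{s.upper}

The next proposition completes the proof of Theorem \ref{t.main}.

\begin{proposition}\label{p.upper}
We have
\[
\limsup_{\delta\to0}\frac{\Qa-1}{\eta}\le\theta\ka\quad\hbox{and}\quad\liminf_{\delta\to0}\frac{\Qr-1}{\eta}\ge\theta\kr.
\]
\end{proposition}

\subsection{Normalization}

\begin{lemma}\label{l.normalize}
Let $\delta<\frac12$, and let $\alpha>1$ (resp.\ $\alpha<1$) be a pinned slope. There is a $\cZ$-periodic supersolution (resp.\ subsolution) $u$ satisfying \eqref{e.planelike}, such that $\delta^{-1}u(\delta\,\cdot)$ is a pinned supersolution (resp.\ subsolution) of \eqref{e.single} in $B_{1/(2\delta)}$.
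\end{lemma}

\begin{proof}
Let $v$ be a solution satisfying \eqref{e.planelike}. It is $M$-Lipschitz by Lemma \ref{l.lipschitz}.

If $\alpha>1$, let $u=\inf_{z\in\cZ}v(\cdot+z)$. This is a periodic $M$-Lipschitz supersolution satisfying \eqref{e.planelike}. Let $x^0$ be a highest zero of $u$, and put $\ell=x_d-x_d^0$. The function $u-\alpha\ell$ is bounded and superharmonic in $\{\ell>0\}$, and nonnegative on $\{\ell=0\}$. Hence $u\ge\alpha\ell_+$. For $1<\beta<\alpha$, the test function $\beta\ell+\ell^2$ touches $u$ from below at $x^0$, so $Q_\delta(x^0)\ge\beta>1$. After a translation in $\Z^d$ we therefore have $x^0\in B_\delta$.

If $\alpha<1$, let $u=\sup_{z\in\cZ}v(\cdot+z)$, and let $x^0$ be a lowest point of $\Omega(u)$. The maximum principle now gives $u\le\alpha\ell_+$. Testing from above with $\beta\ell-\ell^2$, where $\alpha<\beta<1$, gives $Q_\delta(x^0)<1$. We translate as before.
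\end{proof}

\subsection{Proof of Proposition \ref{p.upper}}
For the first inequality we may assume that $\ka<\infty$. Fix $k>k_1>\ka$ and $\ep>0$, and let $W=W^-$ be given by \eqref{e.W}. Suppose that, for arbitrarily small $\delta$, there is a pinned slope
\[
\alpha>1+(\theta k+\ep)\eta.
\]
Let $u$ be given by Lemma \ref{l.normalize}. Let $r\in(0,\frac14)$, to be fixed below. The constants $C,C_1,C_2$ will not depend on $r$ or $\delta$.

By \eqref{e.W-slope} and Lemma \ref{l.outer}(iii), the periodic function $u-W$ tends to $+\infty$ as $|x_d|\to\infty$. So
\[
m:=\min_{D_r}(u-W)
\]
is attained at some point $\bar x$.

\textbf{Step 1.} (The minimum is not on $\partial D_r$.) By \eqref{e.W-pole},
\[
u\ge W+m\ge x_d+m-C_1\eta-\eta k_1\Phi\quad\hbox{on }\partial B_{1/4}.
\]
Let $R=1/(4\delta)$. The last inequality says that $\delta^{-1}u(\delta\,\cdot)\ge f_{s,k_1}$ on $\partial B_R$, where
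\[
s=\frac{m-C_1\eta}{\delta}\ \hbox{ if }d\ge3,\qquad s=\frac{m-C_1\eta}{\delta}-k_1\log\frac1\delta\ \hbox{ if }d=2.
\]
Apply Proposition \ref{p.comparison}(i) and scale back. We obtain
\begin{equation}\label{e.m}
m\le C\delta\log(1/\delta),
\end{equation}
and $u\ge x_d+m-\eta k_1\Phi-C\eta$ in $B_{1/4}\setminus B_{C\delta}$. Using \eqref{e.W-pole} once more, for $\delta\le r/C$ we get
\[
u-W\ge m+\eta\big[(k-k_1)\Phi(r)-C_2\big]\quad\hbox{on }\partial B_r.
\]
Fix $r$ so small that the bracket is positive. By periodicity, $\bar x$ lies in the interior of $D_r$.

\textbf{Step 2.} (The minimum is not interior.) The function $W+m$ touches $u$ from below at $\bar x$, and $\Delta W>0$. Hence
\begin{equation}\label{e.contact}
u(\bar x)=0\quad\hbox{and}\quad|\nabla W(\bar x)|\le Q_\delta(\bar x).
\end{equation}
Let $\tau$ be as in Lemma \ref{l.outer}, and let $\delta$ be small. Since $u\ge x_d-\delta$, we have $\bar x_d\le\delta<\tau$. By \eqref{e.m}, $W(\bar x)=-m>-\tau/2$, so $\bar x_d>-\tau$ by Lemma \ref{l.outer}(iii). Now Lemma \ref{l.outer}(ii) contradicts \eqref{e.contact}.

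Thus $\Qa\le1+(\theta k+\ep)\eta$ for all small $\delta$. Letting $k\downarrow\ka$ and $\ep\to0$ gives the first inequality.

\textbf{Step 3.} (The receding case.) Assume that $\kr>-\infty$. Fix $k<k_1<\kr$ and $\ep>0$, and let $W=W^+$. Suppose that $\alpha<1+(\theta k-\ep)\eta$ is a pinned slope, and let $u$ be the subsolution from Lemma \ref{l.normalize}. We have $\Omega(u)\subset\{x_d\ge-\delta\}$, and $u-W\to-\infty$ as $x_d\to+\infty$. So $u-W$ attains its maximum $m$ over $D_r\cap\Omega(u)$ at some $\bar x$.

On $\partial B_{1/4}$ we have $u\preceq x_d+m+C_1\eta-\eta k_1\Phi$. Proposition \ref{p.comparison}(ii), rescaled as in Step 1, gives $m\ge-C\delta\log(1/\delta)$ and
\[
u\preceq W+m-\eta\big[(k_1-k)\Phi(r)-C_2\big]\quad\hbox{on }\partial B_r.
\]
For a small fixed $r$, the point $\bar x$ is therefore interior to $D_r$. Since $\Delta W<0$, we get $u(\bar x)=0$ and $|\nabla W(\bar x)|\ge Q_\delta(\bar x)$. For small $\delta$ we have $\bar x_d\ge-\delta$ and $W(\bar x)=-m<\tau/2$, so $|\bar x_d|<\tau$. This contradicts Lemma \ref{l.outer}(ii). Hence $\Qr\ge1+(\theta k-\ep)\eta$ for all small $\delta$, and we let $k\uparrow\kr$ and $\ep\to0$. \qed

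\section{The advancing capacity in two dimensions}\label{s.finite}

This section is independent of the proof of Theorem \ref{t.main}. We construct a subsolution with logarithmic tails which is steep enough to slide through the defect.

\begin{proof}[Proof of Theorem \ref{t.finite}]
Identify $\R^2$ with $\mathbb C$, and let $\ep=1/(2\max(1+q))$. On $\{\operatorname{Im}w>-\ep\}$ define
\[
Z(w):=w-i(1-\ep)\log(1-iw),\qquad Z'(w)=1-\frac{1-\ep}{1-iw}=\frac{\ep-iw}{1-iw}.
\]
Since $\operatorname{Re}Z'>0$ on this convex set, $Z$ is injective. For $\operatorname{Im}w\ge0$ we have $\operatorname{Re}Z'\ge\ep$, and so $|Z(w)|\ge\ep|w|$. Thus $\Sigma:=Z(\{\operatorname{Im}w\ge0\})$ is closed. It contains the positive $x_2$-axis.

The function $\phi:=\operatorname{Im}Z^{-1}$ is harmonic near $\Sigma$. It is positive inside $\Sigma$, zero on $\partial\Sigma$, and negative just outside. From $\phi=x_2+(1-\ep)\log|1-iw|$ we get
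\begin{equation}\label{e.phi}
x_2\le\phi\le x_2+\log(1+|x|)+C\quad\hbox{in }\Sigma.
\end{equation}
At the boundary point $Z(t)$, $t\in\R$, we have
\[
|\nabla\phi|^2=\frac{1+t^2}{\ep^2+t^2}>1,\qquad|x_1|=|t-(1-\ep)\arctan t|\ge\ep|t|.
\]
Hence there is $K=K(\ep)\ge1$ such that $|\nabla\phi|>\max(1+q)$ on $\partial\Sigma\cap\{|x_1|\le1/K\}$. Let
\[
\phi_\sigma(x):=K\phi\big((x+\sigma e_2)/K\big),\qquad\Sigma_\sigma:=K\Sigma-\sigma e_2.
\]
Then $|\nabla\phi_\sigma|>1+q$ on $\partial\Sigma_\sigma$, for every $\sigma\in\R$.

Suppose that a solution $U$ of \eqref{e.single} has capacity $k>K$. By \eqref{e.capacity} and \eqref{e.phi},
\[
U-\phi_\sigma\ge(k-K)\log(1+|x|)-\sigma-K\log(1+|\sigma|)-C\quad\hbox{in }\Sigma_\sigma.
\]
So $\min_{\Sigma_\sigma}(U-\phi_\sigma)$ is attained, depends continuously on $\sigma$, and is positive for very negative $\sigma$. It is negative for large $\sigma$, since $\phi_\sigma(0)\ge\sigma$. Choose $\sigma$ for which it vanishes.

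In the interior of $\Sigma_\sigma$, the function $U-\phi_\sigma$ is harmonic, nonnegative and unbounded, and hence positive. The contact therefore occurs at some $x\in\partial\Sigma_\sigma$. For $\beta<1$ close to $1$, the function $\beta\phi_\sigma+\phi_\sigma^2$ touches $U$ from below at $x$. There its Laplacian is positive and its gradient has length greater than $1+q(x)$. This contradicts Definition \ref{d.viscosity}, and so $\ka\le K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} L.~Caffarelli and K.-A.~Lee, \emph{Viscosity method for homogenization of highly oscillating obstacles}, Indiana Univ. Math. J. \textbf{57} (2008), 1715--1741.

\bibitem{CS} L.~Caffarelli and S.~Salsa, \emph{A geometric approach to free boundary problems}, Graduate Studies in Mathematics, vol.~68, American Mathematical Society, 2005.

\bibitem{DS} D.~De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

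\bibitem{Evans} L.~C.~Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{F} W.~M.~Feldman, \emph{Limit shapes of local minimizers for the Alt--Caffarelli energy functional in inhomogeneous media}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1255--1322.

\bibitem{FK} W.~M.~Feldman and I.~C.~Kim, \emph{The pinning effect of dilute defects}, arXiv:2512.11152 (2025), revised version.

\bibitem{FKext} W.~M.~Feldman and I.~C.~Kim, \emph{Solutions of the Bernoulli one-phase problem with a defect}, arXiv:2609.17066 (2026).

\bibitem{Ishii} H.~Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem{JdG} J.~F.~Joanny and P.~G.~de Gennes, \emph{A model for contact angle hysteresis}, J. Chem. Phys. \textbf{81} (1984), 552--562.

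\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\end{thebibliography}

\end{document}
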